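\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Competition Lifts the Barriers to\\ Collusion-resistant Transaction Fee Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transaction fee mechanism (TFM) should be incentive compatible for users (DSIC) and for the miner (MMIC), and should resist off-chain agreements between them (OCA-proofness). By the results of Gafni and Yaish and of Chung, Roughgarden and Shi, a TFM with finite blocks and all three properties confirms nothing.

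We show that this impossibility can be confined to bid profiles that are dominated by a single bidder. For every block size $k$, we construct a randomized TFM that satisfies all three properties \emph{exactly} at every other profile. It works with public bids, needs no prior and no bound on the values or on the number of bids, and burns nothing. It guarantees a $(1-o(1))\frac{\ln\ln k}{\ln k}$ fraction of the optimal welfare, and we prove that this is the best possible, including the leading constant. When the block is congested and demand is elastic, the welfare loss can also be removed. We give a prior-free DSIC and OCA-proof TFM that always obtains $1-o(1)$ of the optimal welfare. With at least $3k$ i.i.d.\ users from any monotone hazard rate distribution, it is, with high probability, exactly MMIC and pays the miner $1-o(1)$ of the monopoly revenue.
\end{abstract}

\section{Introduction}

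A block of a cryptocurrency can confirm only a limited number of transactions, and a \emph{transaction fee mechanism} (TFM) decides which ones are confirmed and what they pay. The mechanism is operated by a miner, who sees the bids, can omit them, can add bids of its own, and can strike deals with the users.

Roughgarden \cite{Rou21} asked whether a TFM can be \emph{good} in three ways at once. Users should want to bid their values (DSIC). The miner should want to follow the rules (MMIC). Finally, no off-chain agreement should raise the joint utility of the miner and the users (OCA-proofness). Ethereum's EIP-1559 has all three properties as long as the eligible transactions fit in the block, but not when they compete for space.

The known answers are negative. Gafni and Yaish \cite{GY24} prove that a good deterministic single-item TFM never allocates. They extend this to randomized TFMs that are scale-invariant, and bound the efficiency of any other good randomized TFM by $0.842$. Chung, Roughgarden and Shi \cite{CRS24} prove the impossibility for randomized TFMs and every finite block size. Other work obtains positive results by moving to Bayesian or approximate incentives, to cryptography, or to other notions of collusion.

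Both impossibility theorems require the three properties at \emph{every} bid profile. This includes a lone user facing the miner, the case from which the argument of \cite{GY24} starts. A congested blockchain, however, has many users with comparable values. Does the impossibility apply there, or does competition make a good TFM possible? We work in the model of \cite{GY24}, with general block size $k$, and prove the following.

\begin{itemize}
\item \textbf{Good TFMs exist whenever no bidder dominates.} For every $k$, we construct a scale-invariant TFM that burns nothing, is DSIC and OCA-proof, and is exactly MMIC at every profile without a dominant bidder (Theorem~\ref{thm:main}). Only the unique highest bidder can be dominant, and for $k\ge2$ it is not dominant once eight rivals bid at least half as much. A second payment rule moves the exception to the user side: the TFM is then \emph{always} MMIC and OCA-proof, and truthful bidding is optimal for every user except a dominant one.

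\item For a single item, we obtain $6/7$ of the optimal welfare, with all three properties holding whenever the second bid is at least $90\%$ of the first (Corollary~\ref{cor:single}). For large blocks, it is enough that no transaction carries more than a $\Theta(1/\log k)$ share of the optimal welfare. The miner then earns an $\Omega(1/\log k)$ fraction of that welfare (Theorem~\ref{thm:thick}).

\item \textbf{The optimal welfare ratio is $(1+o(1))\frac{\ln\ln k}{\ln k}$.} Our TFMs attain this ratio. No TFM does better, even if it may burn fees and needs to be good only when at least $h$ users tie for the highest value, for any $h=k^{o(1)}$ (Theorem~\ref{thm:upper}). For $h=1$ the same argument recovers the impossibility.

\item \textbf{With elastic demand, almost no welfare is lost.} We give a DSIC and OCA-proof TFM with welfare ratio $1-o(1)$ that is exactly MMIC at every congested profile where users are small and revenue essentially grows with the quantity sold (Theorem~\ref{thm:elastic}). This condition holds with high probability for $n\ge3k$ i.i.d.\ values with a monotone hazard rate (Corollary~\ref{cor:mhr}).
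\end{itemize}

In all of these results, the miner deviates after seeing the bids, and may omit any of them and add any number of fake bids of any size. The competition condition is placed only on the true profile, and never on the profile that a deviation creates.

\subsection{Technical Overview}

Two of the properties are easy to combine. If the allocation maximizes reported welfare over a fixed set of lotteries, then VCG payments without burning make it DSIC and OCA-proof. The difficulty is the miner, who adds fake bids to raise the price. A higher price helps a seller only if demand is inelastic, and a user's demand for one slot does not react to the price until it drops to zero.

We therefore change what is sold. Users receive \emph{tickets}, and their confirmation probability grows roughly like the logarithm of the number of tickets they hold. A user with logarithmic returns spends the same amount at every price. If returns grow slightly faster, spending \emph{falls} when the price rises. Logarithmic returns over a range of size about $k$ are also the source of the welfare loss.

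This is not enough for exact incentives. VCG charges a winner less than the market price, and losing fake bids just below that price remove the discount at no cost. We avoid having losing tickets: all tickets are ranked, and every position, however low, has positive weight. The weights are summable, so the block never overflows. A fake ticket that removes part of a discount now also takes weight from real tickets. We compare these two effects separately for each user and each price level, and the comparison reduces to one inequality (Lemma~\ref{lem:contested}). It fails only for a user who holds too large a share of the tickets.

For the upper bound, consider $m$ equal and very large bids, each confirmed with probability $x_m$. DSIC and OCA-proofness force each of $m+1$ such bidders to pay a fraction $m(x_m-x_{m+1})$ of its value, and MMIC forces this fraction to be non-increasing. Thus $x_m$ is essentially convex in $\ln m$. It starts at no more than $1$ and stays below $k/m$, so it is already small at $m=k$.

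For elastic demand, we usually run a Vickrey auction with slightly random supply, and occasionally run the ticket auction. A fake bid gains very little in the former, and provably loses more in the latter.

\subsection{Related Work}

\subsubsection*{Transaction Fee Mechanisms}
The closest works are \cite{GY24,CRS24}. Chung and Shi \cite{CS23} prove an impossibility for the stronger notion of side-contract-proofness, which our mechanisms do not aim to satisfy. Positive results are known with discrete bids \cite{GY22}, Bayesian incentives \cite{GY22,CSZZ22,CRS24}, multi-party computation or approximate incentives \cite{SCW23}, and a guaranteed number of honest users \cite{WSC23}. The mechanism of \cite{CSZZ22} also uses a smooth allocation rule. The impossibility can further be avoided by allowing non-truthful mechanisms or coordinated reference strategies in the definition of OCA-proofness \cite{CRS24}. Other desiderata are proposed in \cite{GTW24,FGR24,ZPW26}. We keep the ex-post definitions with truthful bidding, and ask at which profiles they can hold.

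\subsubsection*{Large Markets}
Lavi, Sattath and Zohar \cite{LSZ19} and Yao \cite{Yao18} show that the monopolistic auction becomes nearly truthful in large markets. Basu et al.\ \cite{BEOS19} show that gains from manipulating a uniform-price mechanism vanish as the number of users grows. Roughgarden \cite{Rou20} relates supply restriction by miners to the monopoly quantity. The guarantees of \cite{LSZ19,Yao18,BEOS19} are approximate, whereas ours are exact and already apply to two users. Assuming that the highest bid is a small part of the benchmark goes back to competitive auctions \cite{GHW01}.

\subsubsection*{Auction Design}
Our allocation rule is maximal in distributional range \cite{DD09}, and can be viewed as a continuous position auction \cite{EOS07}. Logarithmic lotteries are a known way to collect a fixed fraction of a bidder's value \cite{GHW01,GV11}. The connection between substitutes, revenue monotonicity and false-name bids in VCG is due to \cite{AM02,YSM04}, and Lemma~\ref{lem:omit} adapts it. Seller deviations are studied as credibility \cite{AL20} and shill-proofness \cite{KKR24}. Our upper bound applies Myerson's argument \cite{Mye81} both to a user's utility and to the joint utility, an idea we take from \cite{GY24,CRS24}.

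\section{Model and Preliminaries}

We use the model of \cite{GY24}, with $k\ge1$ slots in place of one. A \emph{profile} is a finite vector of positive numbers. We write $\bv$ for values, $\bb$ for bids, and $\OPT(\bv)$ for the sum of the $k$ highest values (or of all values, if there are fewer). Some calculations are deferred to Appendix~\ref{app:proofs}.

\subsection{Transaction Fee Mechanisms}

\begin{definition}[TFM]
A TFM assigns to each bid $i$ of a profile $\bb$ a confirmation probability $a_i(\bb)\in[0,1]$, an expected payment $p_i(\bb)$ and an expected burn $\beta_i(\bb)$, such that
\[
\sum_i a_i(\bb)\le k,\qquad 0\le\beta_i(\bb)\le p_i(\bb)\le b_i\,a_i(\bb).
\]
The rules are anonymous: permuting the bids permutes the outcome. A TFM is \emph{scale-invariant} if $a(\alpha\bb)=a(\bb)$ for all $\alpha>0$.
\end{definition}

\begin{remark}
These constraints can be met in every realization. Place half-open intervals of lengths $a_i$ consecutively in $[0,k)$, draw $\theta$ uniformly from $[0,1)$, and confirm the bids whose intervals meet $\theta+\mathbb Z$. A confirmed bid pays $p_i/a_i\le b_i$, and other bids pay nothing.
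\end{remark}

\begin{remark}\label{rem:model}
As in \cite{GY24}, the miner chooses which bids are submitted, and the protocol then applies its rules to all of them using unbiased coins. The bound $k$ limits the confirmed transactions. In the plain model of \cite{CS23,CRS24} it also limits the number of bids that the protocol sees. The impossibility holds in our model as well, by Theorem~\ref{thm:upper}(i).
\end{remark}

\begin{definition}[Utilities]
A \emph{deviation} from $\bv$ is a profile $\bb=(\bb_S,\ff)$, where $S$ is the set of real users who are not omitted and $\ff$ is a vector of fake bids. A user $i\in S$ has utility $v_ia_i(\bb)-p_i(\bb)$, and
\[
u_{miner}(\bb;\bv)=\sum_{i\in S}p_i(\bb)-\sum_j\beta_j(\bb),\qquad
u_{joint}(\bb;\bv)=\sum_{i\in S}v_ia_i(\bb)-\sum_j\beta_j(\bb),
\]
where $j$ ranges over both real and fake bids. The \emph{welfare ratio} of a TFM is $\inf_{\bv}u_{joint}(\bv;\bv)/\OPT(\bv)$.
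\end{definition}

\subsection{The TFM Desiderata}

We state the usual requirements one profile at a time.

\begin{definition}[Good at a profile]
At a profile $\bv$, a TFM is
\begin{itemize}
\item \emph{truthful for user $i$} if bidding $v_i$ maximizes the utility of $i$ against the bids $\bv_{-i}$;
\item \emph{MMIC} if $u_{miner}(\bv;\bv)\ge u_{miner}((\bv_S,\ff);\bv)$ for all $S$ and $\ff$;
\item \emph{OCA-proof} if $u_{joint}(\bv;\bv)\ge u_{joint}(\bb;\bv)$ for every deviation $\bb$.
\end{itemize}
It is \emph{good at $\bv$} if it is truthful for all users, MMIC and OCA-proof at $\bv$. When no profile is named, DSIC, MMIC and OCA-proof mean that the respective condition holds at all profiles.
\end{definition}

\subsubsection*{Notions of competition}
Throughout, $L$ is the unique solution greater than $1$ of
\[
L=2+\ln(kL),\qquad\text{and}\qquad \kappa=kL .
\]
Note that $L>3$, that $L\ge1+\ln(2k)$, and that $L=(1+o(1))\ln k$. All asymptotics are for $k\to\infty$.

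\begin{definition}[Dominant bidders and thick profiles]
Bidder $i$ is \emph{dominant} at $\bb$ if
\[
b_i^3>\sum_{j\ne i:\ b_j\ge b_i/k}b_j^3 .
\]
A profile is \emph{thick} if $\max\bb\le\OPT(\bb)/(7L)$.
\end{definition}

A dominant bidder bids strictly more than everyone else, so there is at most one.

\section{Ticket Auctions}

\subsection{The Allocation Rule}

Define the position weight and its integral by
\[
\omega(T)=\frac{k}{(1+T)^2},\qquad \Omega(T)=\int_0^T\omega=\frac{kT}{1+T}.
\]

\begin{definition}[Schedule]
A \emph{schedule} is a function $\tau\ge0$ that vanishes on $[0,1)$, has a continuous positive derivative on $[1,\infty)$, and satisfies
\begin{equation}\label{eq:admissible}
\int_1^\infty\Omega(\tau(z))\,\frac{\dd z}{z^2}\le1 .
\end{equation}
It may jump at $1$. Its \emph{elasticity} at $z>1$ is $\sigma(z)=z\tau'(z)/\tau(z)$.
\end{definition}

Every bidder holds a continuum of tickets indexed by $z\in[1,\infty)$, where the tickets in $[1,z]$ have mass $\tau(z)$. In particular, there is an atom of mass $\tau(1)$ at $z=1$. Ticket $z$ of bidder $i$ has \emph{score} $b_i/z$. The mass of tickets with score at least $q$, and the mass with score above $q$, are
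\[
D_\bb(q)=\sum_j\tau(b_j/q),\qquad D^+_\bb(q)=D_\bb(q)-\tau(1)\cdot|\{j:b_j=q\}|.
\]
Arrange the tickets along $[0,\infty)$ by decreasing score, give position $T$ the weight $\omega(T)$, and let tied tickets share their weights equally. Formally, a ticket with score $q$ has weight $\bar\omega_\bb(q)$, the average of $\omega$ over $[D^+_\bb(q),D_\bb(q)]$. This is $\omega(D_\bb(q))$ when the interval is a point, and hence for all but finitely many $q$.

\begin{definition}[Ticket allocation]
Ticket $z$ contributes a fraction $1/z$ of its weight to its owner:
\[
a_i(\bb)=\int_{[1,\infty)}\frac{\bar\omega_\bb(b_i/z)}{z}\dd\tau(z).
\]
We also set $W(\bb)=\int_0^\infty\Omega(D_\bb(q))\dd q$, which is at most $k\max\bb$.
\end{definition}

\begin{lemma}\label{lem:alloc}
The ticket allocation is scale-invariant and has the following properties.
\begin{enumerate}
\item[(i)] Adding bids weakly lowers $\bar\omega_\bb(q)$ for every $q$, and hence every $a_i$.
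\item[(ii)] Every deviation $\bb=(\bb_S,\ff)$ from $\bv$ has $\sum_{i\in S}v_ia_i(\bb)\le W(\bv)$, with equality for $\bb=\bv$.
\item[(iii)] $a_i(\bb)\le1$ for all $i$, and $\sum_ia_i(\bb)\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scaling the bids does not change the order of the tickets. For (i), adding bids moves both ends of the averaging interval weakly to the right, and $\omega$ is decreasing.

For (ii), consider the total weight of the first $T$ units of tickets, as a function of $T$. It equals $\Omega$, except that it follows a chord of $\Omega$ on each interval of tied tickets. Since $\Omega$ is concave and weights are non-increasing along the order, any set of tickets of mass $T$ has total weight at most $\Omega(T)$. Equality holds for the set of tickets with score at least $q$. Writing $v_i/z=\int_0^\infty\mathbf 1[v_i/z\ge q]\dd q$ gives
\[
\sum_{i\in S}v_ia_i(\bb)=\int_0^\infty\big(\text{weight under $\bb$ of }\{(i,z):i\in S,\ v_i/z\ge q\}\big)\dd q .
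\]
The set in the integrand has mass at most $D_\bv(q)$, which gives the inequality. For $\bb=\bv$ it is the set of tickets with score at least $q$, which gives the equality.

For (iii), the total weight is at most $k$, and $z\ge1$. By (i), $a_i$ is largest when $i$ is alone. By (ii), it then equals $W((1))$, which is the left side of \eqref{eq:admissible}.
\end{proof}

\subsection{Two Payment Rules}

For $z>1$ and a mass $X\ge0$ of rival tickets, let
\[
G(z,X)=z\tau'(z)\,\omega(X+\tau(z)),\qquad N(z,X)=\Omega(X+\tau(z))-\Omega(X).
\]
Both are non-negative and non-increasing in $X$. Let $E_i(\bb)=b_i\,\tau(1)\,\bar\omega_\bb(b_i)$ be the reported value of the atom of bidder $i$, and let $X_i(q)=D_{\bb_{-i}}(q)$. The substitution $q=b_i/z$ and the definition of $W$ give
\begin{equation}\label{eq:gross}
b_ia_i(\bb)=E_i(\bb)+\int_0^{b_i}G\Big(\frac{b_i}q,X_i(q)\Big)\dd q,\qquad
W(\bb)-W(\bb_{-i})=\int_0^{b_i}N\Big(\frac{b_i}q,X_i(q)\Big)\dd q .
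\end{equation}

\begin{definition}[Ticket auctions]
Let $\varphi=G-N$ and $\bar\varphi(z,X)=\sup_{X'\ge X}\varphi(z,X')$. The auctions $A$ and $\bar A$ use the ticket allocation, burn nothing, and charge, respectively,
\[
p_i(\bb)=E_i(\bb)+\int_0^{b_i}\varphi\Big(\frac{b_i}q,X_i(q)\Big)\dd q,\qquad
\bar p_i(\bb)=E_i(\bb)+\int_0^{b_i}\bar\varphi\Big(\frac{b_i}q,X_i(q)\Big)\dd q .
\]
\end{definition}

By \eqref{eq:gross} and Lemma~\ref{lem:alloc}(ii), $p$ is the VCG payment:
\begin{equation}\label{eq:vcg}
p_i(\bb)=b_ia_i(\bb)-W(\bb)+W(\bb_{-i})=W(\bb_{-i})-\sum_{j\ne i}b_ja_j(\bb)\ \ge 0 .
\end{equation}
Since $\varphi\le\bar\varphi\le G$, we have $0\le p_i\le\bar p_i\le b_ia_i$. Thus both auctions are TFMs. We first show that omitting bids never helps the miner.

\begin{lemma}\label{lem:omit}
In both $A$ and $\bar A$, adding a real bid to any profile of real and fake bids weakly raises the total payment of the real bids.
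\end{lemma}

\begin{proof}
Fix $z$ and drop it from the notation. For $X\le X'\le Y$,
\[
\varphi(X')\le G(X)-N(Y)=\varphi(Y)+G(X)-G(Y).
\]
Hence both $\varphi(X)-\varphi(Y)$ and $\bar\varphi(X)-\bar\varphi(Y)$ are at most $G(X)-G(Y)$.

Let $\bc'$ be obtained from $\bc$ by adding the real bid $j$. By the above and \eqref{eq:gross}, the payment of each bid $i$ of $\bc$ drops by at most $c_i(a_i(\bc)-a_i(\bc'))$. These bounds are non-negative by Lemma~\ref{lem:alloc}(i). So the total drop among the real bids of $\bc$ is at most
\[
\sum_{i\ne j}c_i\big(a_i(\bc)-a_i(\bc')\big)=W(\bc)-\sum_{i\ne j}c_ia_i(\bc')=p_j(\bc')\le\bar p_j(\bc'),
\]
and the payment of the new bid covers it.
\end{proof}

The next condition controls fake bids.

\begin{definition}[Contested bidders]
Bidder $i$ is \emph{contested} at $\bb$ if for every $q\in(0,b_i)$,
\begin{equation}\label{eq:contested}
(1+t)(2+t)\le2\sigma(z),\qquad\text{where }z=\frac{b_i}{q}\text{ and }t=\frac{\tau(z)}{1+X_i(q)} .
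\end{equation}
\end{definition}

\begin{lemma}\label{lem:contested}
If $i$ is contested at $\bb$, then $\varphi(b_i/q,\cdot)$ is non-increasing on $[X_i(q),\infty)$ for every $q\in(0,b_i)$. Consequently, $\bar p_i(\bb)=p_i(\bb)$.
\end{lemma}

\begin{proof}
For a general $X$, put $t=\tau(z)/(1+X)$. Then
\begin{align*}
\frac{\partial\varphi}{\partial X}
&=\sigma(z)\tau(z)\,\omega'(X+\tau(z))-\omega(X+\tau(z))+\omega(X)\\
&=\frac{k\,t}{(1+X)^2(1+t)^3}\Big((1+t)(2+t)-2\sigma(z)\Big).
\end{align*}
The last factor is non-positive at $X=X_i(q)$ by \eqref{eq:contested}, and it decreases with $X$.
\end{proof}

\begin{theorem}\label{thm:ticket}
For any schedule, let $\Delta_i(\bv)=\bar p_i(\bv)-p_i(\bv)$, which is $0$ when $i$ is contested.
\begin{enumerate}
\item[(a)] $A$ is DSIC and OCA-proof. At $\bv$, a deviating miner gains at most $\sum_i\Delta_i(\bv)$.
\item[(b)] $\bar A$ is MMIC and OCA-proof. At $\bv$, a deviating user $i$ gains at most $\Delta_i(\bv)$.
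\end{enumerate}
In particular, the two auctions coincide and are good wherever all bidders are contested.
\end{theorem}

\begin{proof}
Nothing is burnt, so OCA-proofness is Lemma~\ref{lem:alloc}(ii).

Let user $i$ bid $b_i$, and let $\bb=(b_i,\bv_{-i})$. By \eqref{eq:vcg}, its utility in $A$ is $\sum_jv_ja_j(\bb)-W(\bv_{-i})$. By Lemma~\ref{lem:alloc}(ii), this is maximized at $b_i=v_i$. In $\bar A$, every bid gives at most its utility in $A$, and the truthful bid gives exactly $\Delta_i(\bv)$ less.

Let the miner submit $(\bv_S,\ff)$. Adding bids weakly lowers $\bar p_i$, because it weakly lowers $E_i$ and because $\bar\varphi$ is non-increasing in $X$. Together with Lemma~\ref{lem:omit}, this gives
\[
\sum_{i\in S}p_i(\bv_S,\ff)\le\sum_{i\in S}\bar p_i(\bv_S,\ff)\le\sum_{i\text{ real}}\bar p_i(\bv,\ff)\le\sum_i\bar p_i(\bv)=\sum_ip_i(\bv)+\sum_i\Delta_i(\bv),
\]
which proves both statements about the miner.
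\end{proof}

\begin{remark}
The guarantees for users also hold when a user can add fake bids of zero value, as in \cite{CS23}. Such bids make non-negative payments, and by \eqref{eq:gross} they weakly lower the user's optimal utility in $A$.
\end{remark}

\subsection{The Single-item Case}

\begin{corollary}\label{cor:single}
Let $k=1$ and $r\ge6$. There is a scale-invariant, DSIC and OCA-proof TFM with welfare ratio $r/(r+1)$ that is MMIC whenever the second highest value is at least $2^{-1/r}$ times the highest.
\end{corollary}

\begin{proof}
Use $A$ with $\tau(z)=z^r-1$ for $z\ge1$. The integral in \eqref{eq:admissible} is $\int_1^\infty(1-z^{-r})z^{-2}\dd z=r/(r+1)$. Hence $W(\bv)\ge\frac r{r+1}\max\bv$, with equality for one user. If bidder $i$ has a rival bidding at least $2^{-1/r}b_i$, then $1+X_i(q)\ge z^r/2$. So $t\le2$, and $(1+t)(2+t)\le12\le2r\le2\sigma(z)$. Under the stated condition every bidder has such a rival, and Theorem~\ref{thm:ticket} applies.
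\end{proof}

For $r=6$ we have $2^{-1/6}<0.9$, and the ratio is $6/7\approx0.857$. This passes both barriers of \cite{GY24} for randomized mechanisms: the impossibility of scale invariance and the efficiency bound of $0.842$. Both of those results use MMIC at a profile with one user.

\section{Good Mechanisms for Every Block Size}

For large blocks, a user must be able to reach confirmation probability close to $1$ without monopolizing the weight. We use a schedule that is nearly linear at first and then becomes a power. For a parameter $r\in(1,3]$, let $z_*=\kappa(r-1)/(2r)$ and
\[
\hat\tau(z)=\begin{cases}\dfrac{z}{\kappa-2z}&0<z\le z_*,\\[2ex]
\dfrac{r-1}{2}\Big(\dfrac z{z_*}\Big)^r&z\ge z_*,\end{cases}
\qquad\qquad \tau_r(z)=\hat\tau(z)\cdot\mathbf 1[z\ge1].
\]
The two pieces and their derivatives agree at $z_*$, and the elasticity of $\hat\tau$ is
\begin{equation}\label{eq:elasticity}
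\sigma(z)=\min\{1+2\hat\tau(z),\,r\}.
\end{equation}
This is at least $1$, and for $z<\kappa/2$ it is at most the elasticity of $z/(\kappa-2z)$. Therefore
\begin{equation}\label{eq:sandwich}
\hat\tau(z)\ge\frac z\kappa\ \text{ for all }z,\qquad
\frac{\hat\tau(z)}{1+\hat\tau(z)}\le\frac z{\kappa-z}\ \text{ for }z<\frac\kappa2,\qquad
\hat\tau(z)\le\frac{2z}\kappa\ \text{ for }z\le\frac\kappa4 .
\end{equation}

\begin{lemma}\label{lem:welfare}
The function $\tau_r$ is a schedule, and its ticket auctions have welfare ratio at least $\ln(1+L)/L$.
\end{lemma}

\begin{proof}
By \eqref{eq:sandwich}, the integral in \eqref{eq:admissible} is at most
\[
k\int_1^{\kappa/2}\frac{\dd z}{z(\kappa-z)}+k\int_{\kappa/2}^\infty\frac{\dd z}{z^2}=\frac{\ln(\kappa-1)+2}{L}\le1 .
\]
By symmetry and Lemma~\ref{lem:alloc}(ii), each of $k$ equal bids is confirmed with probability
\[
\frac1k\int_1^\infty\Omega(k\tau_r(z))\frac{\dd z}{z^2}\ \ge\ \int_1^\infty\frac{z/L}{1+z/L}\,\frac{\dd z}{z^2}=\frac{\ln(1+L)}L .
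\]
Apply Lemma~\ref{lem:alloc}(ii) to the deviation in which only the $k$ highest users remain and bid equally, padded with fake bids if there are fewer than $k$. This gives $W(\bv)\ge\OPT(\bv)\ln(1+L)/L$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Fix a bidder $i$ and let $\theta_j=\min\{1,b_j/b_i\}$. Under $\tau_r$, bidder $i$ is contested if
\[
\sum_{j\ne i:\ b_j\ge b_i/z_*}\theta_j^{\,r}\ \ge\ \frac2{r-1}.
\]
\end{lemma}

\begin{proof}
Fix $q\in(0,b_i)$, and let $z$ and $t$ be as in \eqref{eq:contested}. For $t\le1$ we have $(1+t)(2+t)\le2(1+2t)$. Since $\sigma\le3$, it is thus enough to show that $1+2t\le\sigma(z)$.

If $z\le z_*$, this follows from $t\le\hat\tau(z)$ and \eqref{eq:elasticity}. If $z>z_*$, every $j$ in the sum has $b_j/q\ge z/z_*>1$. As $\hat\tau$ is increasing with elasticity at most $r$,
\[
\tau_r(b_j/q)=\hat\tau(b_j/q)\ge\theta_j^{\,r}\,\hat\tau(z).
\]
Summing gives $X_i(q)\ge2\hat\tau(z)/(r-1)$. Hence $1+2t\le r=\sigma(z)$.
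\end{proof}

The next claim, proved in Appendix~\ref{app:proofs}, limits the damage when a bidder is not contested.

\begin{claim}\label{clm:regret}
Under $\tau_r$, we always have $\bar p_i(\bb)\le3b_i/L$.
\end{claim}

We can now prove our main positive result.

\begin{theorem}\label{thm:main}
For every $k$ there are two scale-invariant TFMs $A$ and $\bar A$ that burn nothing, have welfare ratio at least
\[
\frac{\ln(1+L)}{L}=(1-o(1))\frac{\ln\ln k}{\ln k},
\]
and coincide and are good at every profile without a dominant bidder. Moreover:
\begin{enumerate}
\item[(a)] $A$ is DSIC and OCA-proof. If user $i$ is dominant, the miner gains at most $3v_i/L$ by deviating.
\item[(b)] $\bar A$ is MMIC and OCA-proof. At every profile it is truthful for all users who are not dominant, and a dominant user $i$ gains at most $3v_i/L$ by deviating.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $r=3$, so that $z_*=\kappa/3\ge k$ and $2/(r-1)=1$. Suppose that $i$ is not dominant. Either some rival has $\theta_j=1$, or $\theta_j=b_j/b_i$ for all rivals and $\sum_{j\ne i:\,b_j\ge b_i/k}\theta_j^3\ge1$. In both cases $i$ is contested by Lemma~\ref{lem:criterion}. The theorem follows from Theorem~\ref{thm:ticket}, Lemma~\ref{lem:welfare} and Claim~\ref{clm:regret}, since $\Delta_i\le\bar p_i$.
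\end{proof}

With heavy-tailed values, the highest user may be far ahead of the second and still be a small part of the block. A smaller $r$ covers this case.

\begin{theorem}\label{thm:thick}
For $r=1+1/L$, all bidders of a thick profile are contested. The resulting auctions $A$ and $\bar A$ have welfare ratio at least $\ln(1+L)/L$. At every thick profile $\bv$ they are good, and they pay the miner at least $\OPT(\bv)/(11L)$.
\end{theorem}

\begin{proof}
Here $z_*=k/(2r)\in[k/3,k]$. Fix a bidder $i$ of a thick profile $\bb$. Since $\theta_j\ge b_j/\max\bb$, the numbers $\theta_j$ of the $k$ highest bids sum to at least $7L$. Remove $j=i$ and all $j$ with $b_j<b_i/z_*$. This lowers the sum by at most $1+k/z_*\le4$. Each remaining term has $\theta_j\ge1/k$, so $\theta_j^{\,r}\ge\theta_jk^{-1/L}\ge\theta_j/e$. The sum in Lemma~\ref{lem:criterion} is therefore at least $(7L-4)/e\ge2L=2/(r-1)$. Theorem~\ref{thm:ticket} and Lemma~\ref{lem:welfare} now give everything except the revenue.

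Sort the bids so that $b_1\ge b_2\ge\cdots$. The atoms of a group of equal bids occupy consecutive intervals of length $\tau(1)$. Hence
\begin{equation}\label{eq:atoms}
\sum_jE_j(\bb)=\sum_jb_j\int_{T_j-\tau(1)}^{T_j}\omega(T)\dd T,\qquad\text{where }T_j=\sum_{i\le j}\tau(b_i/b_j),
\end{equation}
and this identity also holds within each such group. We have $\bar\varphi\ge0$, because $\varphi\to0$ as $X\to\infty$. Using $\tau(1)\ge1/\kappa$, the revenue is thus at least $\sum_jE_j\ge\sum_jb_j/(L(1+T_j)^2)$.

The bids with $j\le k$ and $b_j\ge\OPT/(2k)$ sum to at least $\OPT/2$. For each of them $b_1/b_j\le2k/(7L)\le\kappa/4$, so \eqref{eq:sandwich} gives $T_j\le2\,\OPT/(\kappa b_j)\le4/L\le4/3$. The revenue is at least $9\,\OPT/(98L)\ge\OPT/(11L)$.
\end{proof}

\section{A Tight Welfare Barrier}

We now show that the welfare ratio of the ticket auctions cannot be improved. Let $Q_h$ be the set of profiles that consist of $m\ge h$ copies of a value $V$, and possibly one more value $t\le V$. The next theorem applies to all TFMs, including those that burn fees or depend on the scale of the bids. It makes no incentive assumption outside $Q_h$.

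\begin{theorem}\label{thm:upper}
Suppose that a TFM is good at every profile of $Q_h$.
\begin{enumerate}
\item[(i)] If $h=1$, it never confirms any bid.
\item[(ii)] If $\ell=\ln(k/h)>1$, its welfare ratio is at most $(2+\ln\ell)/\ell$.
\end{enumerate}
\end{theorem}

Part (i) is the impossibility of \cite{GY24,CRS24} in our model. Part (ii) is new. At the profile $V^m$ of $m$ bids equal to $V$, let $\alpha_m(V)$ and $\pi_m(V)$ be the allocation and payment of each bid. Let $B_m(V)$ be the total burn and $J_m(V)=mV\alpha_m(V)-B_m(V)$ the joint utility. Finally, let $x_m=\sup_V\alpha_m(V)$, so that $x_m\le\min\{1,k/m\}$.

\begin{lemma}\label{lem:limits}
Under the assumption of Theorem~\ref{thm:upper}, for every $m\ge h$ and as $V\to\infty$,
\[
\alpha_m(V)\to x_m,\qquad \frac{B_m(V)}V\to0,\qquad \frac{\pi_{m+1}(V)}V\to P_{m+1}:=m(x_m-x_{m+1}).
\]
Furthermore, $P_{h+1}\ge P_{h+2}\ge\cdots\ge0$.
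\end{lemma}

\begin{proof}
The users of $V^m$ can agree to all bid $V'$, so $J_m(V)\ge mV\alpha_m(V')-B_m(V')$. Hence $\liminf J_m(V)/V\ge mx_m$. On the other hand, $J_m(V)/V=m\alpha_m(V)-B_m(V)/V$, where $\alpha_m(V)\le x_m$ and $B_m(V)\ge0$. The first two limits follow.

Fix $V$. For $t\in(0,V]$, let $y(t)$ and $u(t)$ be the allocation and utility of the last user at $(V^m,t)$, and let $J(t)$ be the joint utility. Consider this user bidding $t'\in(0,V]$ instead of $t$. Truthfulness and OCA-proofness give, respectively,
\[
u(t)\ge u(t')+(t-t')y(t'),\qquad J(t)\ge J(t')+(t-t')y(t').
\]
Exchanging $t$ and $t'$ shows that, for $t'<t$, the increments of both $u$ and $J$ lie between $(t-t')y(t')$ and $(t-t')y(t)$. So $y$ is monotone, and
\[
u(V)-u(t)=\int_t^Vy=J(V)-J(t).
\]
We have $0\le u(t)\le t$. We also have $J_m(V)\le J(t)\le J_m(V)+t$, since the coalition can omit the last bid at $(V^m,t)$, and can add it as a fake bid at $V^m$. Letting $t\to0$ yields
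\[
V\alpha_{m+1}(V)-\pi_{m+1}(V)=u(V)=J_{m+1}(V)-J_m(V).
\]
Dividing by $V$ and letting $V\to\infty$ gives the third limit, which is non-negative because payments are.

Finally, the miner can add a fake bid $V$ to $V^m$, so MMIC requires
\begin{equation}\label{eq:shill}
m\pi_{m+1}(V)-B_{m+1}(V)\le m\pi_m(V)-B_m(V).
\end{equation}
For $m\ge h+1$, dividing by $V$ and taking the limit gives $P_{m+1}\le P_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For (ii), Lemma~\ref{lem:limits} gives
\[
1\ge x_h-x_k=\sum_{m=h}^{k-1}\frac{P_{m+1}}m\ge P_k\,\ell .
\]
Thus $P_{m+1}\le1/\ell$ for all $m\ge k$. With $M=\lceil k\ell\rceil>k$,
\[
x_k=x_M+\sum_{m=k}^{M-1}\frac{P_{m+1}}m\le\frac kM+\frac1\ell\Big(\frac1k+\ln\frac{M-1}k\Big)\le\frac{2+\ln\ell}\ell .
\]
At $V^k$, the joint utility is at most $x_k\cdot\OPT$.

For (i), truthfulness for a lone user gives $V\alpha_1(V)-\pi_1(V)\ge V\alpha_1(V')-\pi_1(V')$. As in the first step of Lemma~\ref{lem:limits}, this implies $\pi_1(V)/V\to0$. Then \eqref{eq:shill} with $m=1$ gives $P_2=0$, so every $P_m$ vanishes. Hence $x_1=x_m\le k/m$ for all $m$, so $x_1=0$ and $J_1\equiv0$. If $a_i(\bb)>0$ for some $\bb$, a lone user with a large value could bid $b_i$ while the miner adds $\bb_{-i}$. Their joint utility would be positive, contradicting OCA-proofness.
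\end{proof}

\begin{corollary}
The best welfare ratio of a TFM that is good at every profile without a dominant bidder is
\[
(1+o(1))\frac{\ln\ln k}{\ln k}.
\]
The same holds for TFMs that are good at every thick profile, and for TFMs that are good on $Q_h$ where $2\le h\le k^{o(1)}$.
\end{corollary}

\begin{proof}
Profiles in $Q_2$ have no dominant bidder, and for large $k$ the profiles in $Q_{\lceil7L\rceil}$ are thick. In each case, Theorem~\ref{thm:upper} applies with $\ell=(1-o(1))\ln k$, and Theorem~\ref{thm:main} or Theorem~\ref{thm:thick} matches it.
\end{proof}

\section{Nearly Efficient Mechanisms for Elastic Demand}

The welfare barrier relies on profiles in which far fewer than $k$ users have high values. Demand at such profiles is very inelastic. We now show that the barrier disappears when the block is congested and demand is elastic.

Fix an integer $1\le w\le k/2$, and let $\varepsilon=w/k$. For a profile sorted as $b_1\ge b_2\ge\cdots$, let $R_j=jb_j$ be the revenue from selling $j$ slots at one price. The \emph{monopoly revenue} is $\max_{j\le k}R_j$.

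\begin{definition}[Elastic profiles]
A profile with at least $k+w$ bids is \emph{$\eta$-elastic} if $b_1\le R_k/(7L)$, and
\[
R_i\le(1+\eta)R_j\qquad\text{whenever }i\le j\text{ and }k-w<j\le k+w .
\]
\end{definition}

\begin{definition}[Mixed auction]
With probability $\varepsilon$, run the ticket auction $A$ with $r=1+1/L$. Otherwise, draw a supply $s$ uniformly from $I=\{k-w+1,\dots,k\}$ and run the Vickrey auction: the $s$ highest bids are confirmed, with ties broken uniformly, and each pays the $(s+1)$-st highest bid, or $0$ if there is none. Nothing is burnt.
\end{definition}

\begin{theorem}\label{thm:elastic}
The mixed auction is DSIC and OCA-proof, and has welfare ratio at least $1-2\varepsilon$. Suppose that $\eta\ge0$ and
\[
\eta+\frac2k\le\frac{\varepsilon^3}{270L^2}.
\]
Then at every $\eta$-elastic profile it is MMIC, and pays the miner at least $1-3\varepsilon$ times the monopoly revenue.
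\end{theorem}

\begin{proof}
Each component is DSIC and OCA-proof, and hence so is the mixture. With supply $s$, the Vickrey auction has welfare at least $(s/k)\OPT$. This gives the ratio $(1-\varepsilon)^2$.

Let $\bb$ be $\eta$-elastic, and note that $\eta\le1/4$. The honest revenue is at least
\[
(1-\varepsilon)^2kb_{k+1}\ge(1-\varepsilon)^2\Big(1-\frac1k\Big)(1-\eta)\max_{j\le k}R_j\ge(1-3\varepsilon)\max_{j\le k}R_j .
\]

We turn to MMIC. In a Vickrey auction, adding a real bid weakly raises both the price and, for a fixed tie-breaking order, the number of real winners. By this and Lemma~\ref{lem:omit}, we may assume that the miner omits nothing. Let $F$ be the number of fake bids strictly above $b_{k+1}$, and let $F'=\min\{F,w\}$.

\medskip\noindent\emph{The gain in the Vickrey auctions.}
Sort all bids, with real bids first in case of ties. This can only overstate the miner's gain. Let $n(s)$ be the number of real bids among the first $s$, and let $n_*=n(k+1)$. Then $n_*\ge k+1-F$. The honest revenue with supply $j$ is $jb_{j+1}$. We match each honest supply $j\in I$ with a distinct supply $s\in I$ of the deviation.

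If $j<n_*$, the real bid $j+1$ is in some position $s+1$ with $j\le s\le k$. With supply $s$, exactly $j$ real bids win and each pays $b_{j+1}$, so the two revenues are equal. Distinct $j$ give distinct $s$.

At most $F'$ values $j\in I$ remain, and all satisfy $j\ge n_*$. Match them arbitrarily with the remaining supplies $s$. The price is at most the lowest winning bid, and $n(s)\le j$. So, with $R_0=0$, the deviation earns at most $R_{n(s)}\le(1+\eta)R_{j+1}$. The honest revenue is $jb_{j+1}\ge(1-2/k)R_{j+1}$. Since $R_{j+1}\le\frac54R_{k+1}$, the gain averaged over $I$ is at most
\begin{equation}\label{eq:gain}
\frac{F'}w\cdot\frac54\Big(\eta+\frac2k\Big)R_{k+1}.
\end{equation}

\medskip\noindent\emph{The loss in the ticket auction.}
The profile is thick because $\OPT\ge R_k$. By Theorem~\ref{thm:thick} and Lemma~\ref{lem:contested}, the fake bids do not raise the integral term of any real payment. By Lemma~\ref{lem:alloc}(i), they do not raise any $E_j$ either.

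Consider a group of equal real bids that are at most $b_{k+1}$. The fake bids shift the start of the group's averaging interval by at least $F\tau(1)\ge F'/\kappa$, and can only lengthen the interval. By \eqref{eq:atoms}, the real payments therefore fall by at least
\begin{equation}\label{eq:lossraw}
\sum_{j=k+1}^{k+w}b_j\int_{T_j-\tau(1)}^{T_j}\Big(\omega(T)-\omega\big(T+F'/\kappa\big)\Big)\dd T .
\end{equation}
For these $j$ we have $(1+\eta)j\le2k$. Elasticity then gives
\[
b_j\ge\frac{R_{k+1}}{2k},\qquad \frac{b_i}{b_j}\le\frac{2k}i\ \text{ for }i\le j,\qquad \frac{b_1}{b_j}\le\frac{2k}{7L}\le\frac\kappa4 .
\]
By \eqref{eq:sandwich}, $T_j\le\frac{4k}\kappa(1+\ln j)\le4$. Also $F'/\kappa\le1$, and $|\omega'|\ge2k/6^3$ on $[0,5]$. So the integrand in \eqref{eq:lossraw} is at least $F'/(108L)$, and the loss is at least
\begin{equation}\label{eq:loss}
w\cdot\frac{R_{k+1}}{2k}\cdot\frac1\kappa\cdot\frac{F'}{108L}=\frac{F'}w\cdot\frac{\varepsilon^2}{216L^2}\,R_{k+1}.
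\end{equation}

The ticket auction runs with probability $\varepsilon$. By the assumption on $\eta$, $\varepsilon$ times \eqref{eq:loss} is at least \eqref{eq:gain}, so the deviation is not profitable.
\end{proof}

Elastic profiles are typical for a standard class of distributions. The proof is in Appendix~\ref{app:proofs}.

\begin{corollary}\label{cor:mhr}
For all sufficiently large $k$, there is a single DSIC and OCA-proof TFM with welfare ratio $1-o(1)$ and the following property. Let $n\ge3k$ values be drawn i.i.d.\ from any continuous distribution on $[0,\infty)$ with a non-decreasing hazard rate. With probability at least $1-2/k$, the TFM is good at the realized profile and pays the miner $1-o(1)$ of the monopoly revenue.
\end{corollary}

\section{Discussion}

The answer to Roughgarden's question depends on the competition in the market. If a TFM must also be good for a lone user, it can confirm nothing. Once profiles with a dominant bidder are set aside, all three properties can hold exactly, and the optimal welfare ratio is $(1+o(1))\ln\ln k/\ln k$. In congested markets with elastic demand, they can hold with almost no loss. The first transition is sharp in the number of tied users: being good on $Q_1$ forces a trivial TFM, while being good on $Q_2$ costs asymptotically no more than being good on $Q_h$ for any $h=k^{o(1)}$.

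Our constructions have limitations. Every positive bid has a positive chance of confirmation, so the protocol must see all submitted bids and needs unbiased randomness. They therefore do not apply as stated when the protocol sees only $k$ bids (Remark~\ref{rem:model}). The constants in Theorem~\ref{thm:elastic} require blocks far larger than those in use, so that result is asymptotic, whereas Corollary~\ref{cor:single} and Theorem~\ref{thm:main} need no large-block assumption. Finally, our dominance condition is sufficient, and we do not claim that it is the weakest possible. It remains open how small the ratio between the two highest values can be while a non-trivial TFM is still good.

\begin{thebibliography}{CSZZ22}
\small
\bibitem[AL20]{AL20} M.~Akbarpour and S.~Li. Credible auctions: A trilemma. \emph{Econometrica} 88(2), 2020.
\bibitem[AM02]{AM02} L.~M. Ausubel and P.~R. Milgrom. Ascending auctions with package bidding. \emph{Frontiers of Theoretical Economics} 1(1), 2002.
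\bibitem[BEOS19]{BEOS19} S.~Basu, D.~Easley, M.~O'Hara and E.~G. Sirer. Towards a functional fee market for cryptocurrencies. arXiv:1901.06830.
\bibitem[CRS24]{CRS24} H.~Chung, T.~Roughgarden and E.~Shi. Collusion-resilience in transaction fee mechanism design. \emph{EC}, 2024. arXiv:2402.09321.
\bibitem[CS23]{CS23} H.~Chung and E.~Shi. Foundations of transaction fee mechanism design. \emph{SODA}, 2023.
\bibitem[CSZZ22]{CSZZ22} X.~Chen, D.~Simchi-Levi, Z.~Zhao and Y.~Zhou. Bayesian mechanism design for blockchain transaction fee allocation. arXiv:2209.13099.
\bibitem[DD09]{DD09} S.~Dobzinski and S.~Dughmi. On the power of randomization in algorithmic mechanism design. \emph{FOCS}, 2009.
\bibitem[EOS07]{EOS07} B.~Edelman, M.~Ostrovsky and M.~Schwarz. Internet advertising and the generalized second-price auction. \emph{American Economic Review} 97(1), 2007.
\bibitem[FGR24]{FGR24} M.~V.~X. Ferreira, Y.~Gafni and M.~Resnick. Incentive-compatible collusion-resistance via posted prices. arXiv:2412.20853.
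\bibitem[GHW01]{GHW01} A.~V. Goldberg, J.~D. Hartline and A.~Wright. Competitive auctions and digital goods. \emph{SODA}, 2001.
\bibitem[GTW24]{GTW24} A.~Ganesh, C.~Thomas and S.~M. Weinberg. Revisiting the primitives of transaction fee mechanism design. \emph{EC}, 2024. arXiv:2410.07566.
\bibitem[GV11]{GV11} P.~W. Goldberg and C.~Ventre. Using lotteries to approximate the optimal revenue. arXiv:1110.1980.
\bibitem[GY22]{GY22} Y.~Gafni and A.~Yaish. Discrete \& Bayesian transaction fee mechanisms. arXiv:2210.07793.
\bibitem[GY24]{GY24} Y.~Gafni and A.~Yaish. Barriers to collusion-resistant transaction fee mechanisms. \emph{EC}, 2024. arXiv:2402.08564.
\bibitem[KKR24]{KKR24} A.~Komo, S.~D. Kominers and T.~Roughgarden. Shill-proof auctions. arXiv:2404.00475.
\bibitem[LSZ19]{LSZ19} R.~Lavi, O.~Sattath and A.~Zohar. Redesigning Bitcoin's fee market. \emph{WWW}, 2019.
\bibitem[Mye81]{Mye81} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6(1), 1981.
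\bibitem[Rou20]{Rou20} T.~Roughgarden. Transaction fee mechanism design for the Ethereum blockchain: An economic analysis of EIP-1559. arXiv:2012.00854.
\bibitem[Rou21]{Rou21} T.~Roughgarden. Transaction fee mechanism design. \emph{EC}, 2021. arXiv:2106.01340.
\bibitem[SCW23]{SCW23} E.~Shi, H.~Chung and K.~Wu. What can cryptography do for decentralized mechanism design? \emph{ITCS}, 2023.
\bibitem[WSC23]{WSC23} K.~Wu, E.~Shi and H.~Chung. Maximizing miner revenue in transaction fee mechanism design. arXiv:2302.12895.
\bibitem[Yao18]{Yao18} A.~C.-C. Yao. An incentive analysis of some Bitcoin fee designs. arXiv preprint, 2018.
\bibitem[YSM04]{YSM04} M.~Yokoo, Y.~Sakurai and S.~Matsubara. The effect of false-name bids in combinatorial auctions: New fraud in internet auctions. \emph{Games and Economic Behavior} 46, 2004.
\bibitem[ZPW26]{ZPW26} F.~Zhang, E.~Park and K.~Wu. Beyond incentive compatibility: Rational harm-proof transaction fee mechanisms. arXiv:2609.32005.
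\end{thebibliography}

\appendix
\section{Missing Proofs}\label{app:proofs}

\begin{proof}[Proof of Claim~\ref{clm:regret}]
Write $\tau=\tau_r(z)$. Concavity of $\Omega$ gives $N(z,X)\ge\tau\,\omega(X+\tau)$. Since $\sigma\ge1$, for every $X\ge0$ we have
\[
\varphi(z,X)\le(\sigma(z)-1)\,\tau\,\omega(X+\tau)\le G(z,0)-\tau\,\omega(\tau).
\]
The same bound thus holds for $\bar\varphi$. Also, $E_i$ is largest when $i$ is alone. Apply \eqref{eq:gross} to a lone bidder, whose allocation is the integral in \eqref{eq:admissible}. This gives
\[
\frac{\bar p_i(\bb)}{b_i}\le\int_1^\infty\big(\Omega(\tau)-\tau\,\omega(\tau)\big)\frac{\dd z}{z^2}
=k\int_1^\infty\Big(\frac\tau{1+\tau}\Big)^2\frac{\dd z}{z^2}.
\]
By \eqref{eq:sandwich}, the right side is at most
\[
k\int_0^{\kappa/2}\frac{\dd z}{(\kappa-z)^2}+k\int_{\kappa/2}^\infty\frac{\dd z}{z^2}=\frac{3k}\kappa=\frac3L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mhr}]
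Use the mixed auction with $w=\lceil k^{12/13}\rceil$, and let $\eta=3k^{-1/4}$. We have $\varepsilon^3\ge k^{-3/13}$ and $3/13<1/4$, so the assumption of Theorem~\ref{thm:elastic} holds for large $k$. It remains to show that the profile is $\eta$-elastic with probability at least $1-2/k$.

The cumulative hazard function is convex, so its inverse $\psi$ is concave and non-negative. Hence $\psi(x)/x$ is non-increasing. The sorted values can be written as $b_j=\psi(\ln(1/U_j))$, where $U_1<\dots<U_n$ are the order statistics of $n$ uniform samples from $[0,1]$.

By a union bound, $U_1\ge1/(kn)$ except with probability $1/k$. Apply Chernoff bounds to the numbers of samples below $(1\pm k^{-1/4})j/n$. Except with probability $\exp(-\Omega(k^{1/6}))$, they give
\[
\Big|\frac{nU_j}j-1\Big|\le k^{-1/4}\qquad\text{for all }k^{2/3}\le j\le2k .
\]
Assume that both events hold, and let $k-w<j\le k+w$. For large $k$, we have $U_j\le2k/n$, and also $U_j\le1/e$ because $n\ge3k$. For every $i\le j$,
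\[
\frac{b_i}{b_j}\le\frac{\ln(1/U_i)}{\ln(1/U_j)}\le1+\ln\frac{U_j}{U_i}.
\]
If $i\ge k^{2/3}$, the right side is at most $U_j/U_i\le(1+\eta)j/i$. If $i<k^{2/3}$, it is at most $1+\ln(2k^2)\le k^{1/3}/2\le j/i$. In both cases $R_i\le(1+\eta)R_j$. Finally, $b_1/b_k\le1+\ln(2k^2)\le k/(7L)$, so $b_1\le R_k/(7L)$. None of these estimates requires a lower bound on $k$ that depends on $n$ or on the distribution.
\end{proof}

\end{document}
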